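# Real Lagrangian tori via flux and the prequantization cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendel proved that the displacement energy germ of a compact real Lagrangian is even. He deduced obstructions to the realness of toric fibres and Chekanov tori in monotone toric manifolds, under a lattice-point hypothesis related to Ewald's conjecture. We give short proofs of all three theorems. Evenness follows from a flux identity, without the equivariant Weinstein theorem. For the applications we measure displacement energy in the symplectization of the prequantization bundle. There one explicit Hamiltonian works for every facet of every monotone polytope, and the lattice-point hypothesis is not needed. No holomorphic curves are used.

## 1. Introduction

A Lagrangian $L\subset(M,\omega)$ is *real* if it is the fixed set of an anti-symplectic involution, or a component of that set. The *displacement energy* $e_M(A)\in[0,\infty]$ of a compact set $A$ is the infimum of
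$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$$
over compactly supported Hamiltonians whose time-one map displaces $A$. Evaluating $e_M$ on Lagrangians near $L$ gives Chekanov's germ $S_L$ at $0\in H^1(L;\mathbb R)$, recalled in §2.

**Theorem A.** *Let $L$ be a closed Lagrangian in any symplectic manifold $M$. If an anti-symplectic diffeomorphism of $M$ fixes $L$ pointwise, in particular if $L$ is real, then $S_L(-p)=S_L(p)$.*

Now let $M^{2n}$ be a closed monotone toric manifold with moment map $\mu$. After rescaling $\omega$ and translating $\mu$, the moment polytope is
$$\Delta=\{x\in\mathbb R^n:\ \ell_i(x):=1+\langle u_i,x\rangle\ge0,\ \ i=1,\dots,k\},$$
where the $u_i$ are the primitive inward normals of the facets $F_i$. Write $T_x=\mu^{-1}(x)$ for $x\in\operatorname{int}\Delta$.

**Theorem B.** *If $T_x$ is real, then $x=0$ and $\Delta=-\Delta$.*

**Theorem C.** *Let $n\ge2$. The Chekanov torus embeds in $M$ at each vertex of $\Delta$, and its image is never real. For a suitable vertex it is exotic: no symplectomorphism of $M$ maps it to a toric fibre.*

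### Previous results

Theorem A for real $L$ is Brendel's basic theorem [B1, Theorem 1.1]. His proof uses Meyer's equivariant Weinstein theorem [Me] and the chart independence of the germ [CS2].

Theorems B and C are [B1, Theorems 1.2 and 1.3], where they are proved assuming *property FS*: every facet contains a lattice point $u$ with $-u\in\Delta$. This hypothesis supplies sufficiently long probes in the sense of McDuff [McD]. As reported in [B1], Øbro and Paffenholz checked it by computer for $n\le9$, and it is conjectured in general. Kim [Ki] had earlier shown that the Chekanov torus in $S^2\times S^2$ is not real.

The ways around FS that I know use holomorphic discs.

- The appendix of [B1], following a suggestion of Mikhalkin and a referee, outlines a proof of Theorem B from the Cho–Oh classification of discs [CO] and the invariance of disc counts. It also indicates a wall-crossing approach to Chekanov tori.
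- The statement about $T_0$ also follows from the monodromy theorem [ASW, Theorem 2], by composing the involution with complex conjugation. That theorem rests on the same disc counts.
- One can replace $e_M$ by the invariant $\Psi$ of [STV], which is defined through the Fukaya $A_\infty$-algebra. Brendel and Piccirilli [BP] use its germ to distinguish tori in the quadric.

The monodromy constraint in [B2, Theorem C] is obtained without discs, by lifting isotopies to $\mathbb C^k$, but it concerns Hamiltonian diffeomorphisms only.

### What is new

The contribution is the proof.

1. Theorem A needs no normal form for the involution. It follows by keeping track of a sign in the flux description of the germ [CS2, §2.2]. We prove that description in a few lines.
2. The main new idea is the invariant $E$ of §3, the displacement energy in the prequantization cone. At the cost of one standard lifting argument, it removes the choice of probes, the estimate of their lengths, property FS and its computer verification. It gives Theorems B and C in all dimensions without moduli spaces. I have not found Theorem C stated in this generality.

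We do not compute $e_M(T_x)$ itself when FS is not assumed. The theorems do not require it.

### Results used

We use Weinstein's neighbourhood theorem, Delzant's construction [D], and the simple connectivity of closed toric manifolds. We also use two standard facts about the plane.

- **(P1)** The circle $\{\pi|w|^2=a\}$ has displacement energy at most $a$ in $\mathbb C$.
- **(P2)** Two smooth embedded loops in an open disc that enclose equal areas are related by a compactly supported Hamiltonian isotopy of the disc.

Theorems B and C need one rigidity result.

- **(H)** For $a_1,\dots,a_k>0$, the torus $T(a)=\{\pi|z_i|^2=a_i\}\subset\mathbb C^k$ has displacement energy at least $\min_i a_i$.

This follows from variational results of Sikorav [Si, p. 43] and Hofer [Ho, Theorem 1.6]; see also [CS2, Proposition 2.1]. The same external input is used in [B1].

## 2. Flux and the proof of Theorem A

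Call a diffeomorphism $\psi$ of $M$ a *symmetry of sign* $\varepsilon=\pm1$ if $\psi^*\omega=\varepsilon\omega$. An *invariant* is a function $I$ on compact subsets of $M$ with $I(\psi(A))=I(A)$ for all symmetries $\psi$. Displacement energy is an invariant: if $H$ generates $\varphi_t$, then $\varepsilon H\circ\psi^{-1}$ generates $\psi\varphi_t\psi^{-1}$ and has the same norm.

Let $\iota:L\hookrightarrow M$ be a closed Lagrangian. Identify a neighbourhood of $L$ with a disc bundle in $T^*L$, so that $\omega=d\lambda$ for the tautological form $\lambda$. The graphs of small closed forms $\beta$ and $\beta+df$ are Hamiltonian isotopic, by a cut-off of the pullback of $\pm f$. Hence
$$I_L([\beta]):=I(\operatorname{graph}\beta)$$
defines a germ at $0\in H^1(L;\mathbb R)$, as in [C, CS2]. For $I=e_M$ this is $S_L$.

**Lemma 1.** *Let $\eta$ be any primitive of $\omega$ near $L$. If a Lagrangian embedding $j:L\to M$ is sufficiently $C^1$-close to $\iota$, then*
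$$I(j(L))=I_L\big([j^*\eta]-[\iota^*\eta]\big).$$

*Proof.* The image of $j$ is the graph of a small closed form $\beta$. The composition of $j$ with the projection to $L$ is homotopic to the identity, so $[j^*\lambda]=[\beta]$. The form $\eta-\lambda$ is closed, and $j$ is homotopic to $\iota$ within its domain. Therefore $[j^*\eta]-[\iota^*\eta]=[j^*\lambda]-[\iota^*\lambda]=[\beta]$. ∎

In particular, $I_L$ does not depend on the Weinstein chart.

*Proof of Theorem A.* We prove more generally that if $I$ is an invariant and $\psi$ is a symmetry of sign $\varepsilon$ with $\psi(L')=L$, then
$$I_L(p)=I_{L'}\big(\varepsilon\,(\psi|_{L'})^*p\big)\qquad\text{for small }p.\tag{1}$$
Choose closed forms $\beta_p$ representing $p$ and depending linearly on $p$. Let $j_p:L\to M$ be their graph maps. Apply Lemma 1 to $L'$, with
$$\eta=\varepsilon\,\psi^*\lambda,\qquad j=\psi^{-1}\circ j_p\circ\psi|_{L'}.$$
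The form $\eta$ vanishes on $L'$, and $j^*\eta=\varepsilon(\psi|_{L'})^*\beta_p$. Since $I(j(L'))=I(j_p(L))=I_L(p)$, this gives (1).

Theorem A is the case $I=e_M$, $L'=L$, $\psi|_L=\mathrm{id}$, $\varepsilon=-1$. ∎

## 3. Energy in the cone and the proof of Theorem B

From now on $M$ is closed, monotone and toric. Put
$$d(x)=\min_i\ell_i(x)\qquad(x\in\mathbb R^n).$$
Then $\Delta=\{d\ge0\}$. The function $d-1$ is continuous and positively homogeneous. It is negative away from $0$ because $\Delta$ is bounded.

### 3.1 A change of coordinates

On $\mathbb C^m$ write $\rho_j=\pi|z_j|^2$ and $\theta_j=\arg(z_j)/2\pi\in\mathbb R/\mathbb Z$. The form $\lambda_0=\sum\rho_j\,d\theta_j$ is a smooth primitive of the standard symplectic form $\omega_0$. For $m=1$ we denote it by $\lambda_{\mathbb C}$.

On $U_i=\{\rho_i<\rho_j\text{ for all }j\ne i\}$, the functions
$$w=z_i\prod_{j\ne i}\frac{z_j}{|z_j|},\qquad b_j=\rho_j-\rho_i,\qquad\theta_j\qquad(j\ne i)$$
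define a diffeomorphism onto $\mathbb C\times(0,\infty)^{m-1}\times T^{m-1}$. In these coordinates
$$\lambda_0=w^*\lambda_{\mathbb C}+\sum_{j\ne i}b_j\,d\theta_j,$$
so the $w$-plane splits off symplectically. A product torus $T(a)\subset U_i$ becomes $\{\pi|w|^2=a_i,\ b=b^0\}$, where $b^0_j=a_j-a_i$.

Let $f$ be a compactly supported Hamiltonian on $\mathbb C$. Let $\kappa:(0,\infty)^{m-1}\to[0,1]$ have compact support and equal $1$ near $b^0$. Then
$$G=\kappa(b)\,f(w)\tag{2}$$
has compact support in $U_i$, and $\|G\|\le\|f\|$. Its flow preserves the slice $\{b=b^0\}$ and moves $w$ there by the flow of $f$. Moreover, $G$ is invariant under the subtorus $\{\sum\theta_j=0\}$ of $T^m$.

This is McDuff's probe in the direction $(1,\dots,1)$, written in coordinates; compare [CS2, §4].

### 3.2 The invariant

Delzant's construction presents $M$ as $Z/K$, where
$$Z=\rho^{-1}(\ell(\Delta))\subset\mathbb C^k,\qquad K=\ker\Big(T^k\to T^n,\ \theta\mapsto\sum\theta_iu_i\Big),$$
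and $\ell=(\ell_1,\dots,\ell_k)$. Here $Z$ is a compact manifold of dimension $n+k$ on which the $(k-n)$-torus $K$ acts freely. The quotient map $q:Z\to M$ satisfies $q^*\omega=\omega_0|_Z$ and $\rho=\ell\circ\mu\circ q$.

For $\xi\in\operatorname{Lie}K$, viewed as a vector field on $Z$, monotonicity gives
$$\lambda_0(\xi)=\sum\xi_i\big(1+\langle u_i,\mu\circ q\rangle\big)=\sum\xi_i.\tag{3}$$
Since $\Delta$ is bounded, the $u_i$ positively span $\mathbb R^n$. So some $\xi^+\in\operatorname{Lie}K$ has all entries positive. It follows that the character $\sum\theta_i:K\to\mathbb R/\mathbb Z$ is onto. Let $K_0$ be its kernel, and put $P=Z/K_0$.

Then $\mathrm{pr}:P\to M$ is a principal circle bundle. By (3), the $K$-invariant form $\lambda_0|_Z$ descends to a connection form $\alpha$ on $P$, with $d\alpha=\mathrm{pr}^*\omega$. The *cone* is the symplectization
$$X=(0,\infty)\times P,\qquad\Omega=d(h\alpha),$$
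where $h$ is the first coordinate. For compact $A\subset M$ define
$$\widehat A=\{1\}\times\mathrm{pr}^{-1}(A),\qquad E(A)=e_X(\widehat A).$$

**Lemma 2.** *$E$ is an invariant.*

*Proof.* This is the usual lifting argument of prequantization [Ko]. Let $\psi$ be a symmetry of sign $\varepsilon$. Pull $(P,\alpha)$ back by $\psi$. If $\varepsilon=-1$, also reverse the circle action and the sign of the connection form. The result is a circle bundle with connection of curvature $\omega$. Its difference with $(P,\alpha)$ is flat, hence trivial because $M$ is simply connected.

So $\psi$ lifts to a diffeomorphism $\tilde\psi$ of $P$ with $\tilde\psi^*\alpha=\varepsilon\alpha$. The map $\mathrm{id}\times\tilde\psi$ is a symmetry of $X$ that takes $\widehat A$ to $\widehat{\psi(A)}$. ∎

### 3.3 Its value on toric fibres

**Lemma 3.** *Let $x\in\operatorname{int}\Delta$. If exactly one $\ell_i(x)$ equals $d(x)$, then $E(T_x)=d(x)$.*

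*Proof.* By (3), $Z$ lies in the ellipsoid $\sum\xi_i^+\rho_i=\sum\xi_i^+$. Therefore
$$Y=\{\sqrt h\,z:\ h>0,\ z\in Z\}\cong(0,\infty)\times Z$$
is a properly embedded submanifold of $\mathbb C^k\setminus\{0\}$. Let $Q:Y\to X$ be the quotient by $K_0$. Then
$$Q^*(h\alpha)=\lambda_0|_Y,\qquad Q^{-1}(\widehat{T_x})=T(\ell(x)).$$

We compare displacements upstairs and downstairs, as in [AM]. Suppose that compactly supported Hamiltonians $G$ on $\mathbb C^k\setminus\{0\}$ and $H$ on $X$ satisfy $G|_Y=H\circ Q$. Since $\omega_0|_Y=Q^*\Omega$, we have $\ker dQ\subset(TY)^{\omega_0}$. Both have rank $k-n-1$, so they are equal. As $dG$ vanishes on $\ker dQ$, the Hamiltonian vector field of $G$ is tangent to $Y$. It projects to that of $H$, again because $\omega_0|_Y=Q^*\Omega$. Consequently
$$G\text{ displaces }T(\ell(x))\iff H\text{ displaces }\widehat{T_x}.\tag{4}$$

*Lower bound.* Let $H$ displace $\widehat{T_x}$. The function $H\circ Q$ has compact support. Extend it to a function $G$ using a tubular neighbourhood of $Y$ and a cut-off with values in $[0,1]$. Since $X$ is not compact, each $H_t$ takes the value $0$, so $\|G\|=\|H\|$. By (4) and (H), $\|H\|\ge d(x)$.

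*Upper bound.* By hypothesis, $T(\ell(x))\subset U_i$. By (P1), some $f$ with norm arbitrarily close to $d(x)$, or smaller, displaces the circle $\{\pi|w|^2=d(x)\}$. The Hamiltonian $G$ in (2) then displaces $T(\ell(x))$. It is $K_0$-invariant, so $G|_Y=H\circ Q$ for a compactly supported $H$ with $\|H\|\le\|f\|$. By (4), $E(T_x)\le d(x)$. ∎

Geometrically, $X$ is toric and its moment image is the cone over $\Delta$. The axis direction of this cone is integrally transverse to every facet, and a probe in that direction never exits. This is why no hypothesis on $\Delta$ is needed.

*Proof of Theorem B.* In action–angle coordinates, $\omega=d(\sum x_j\,d\theta_j)$. So Lemma 1 identifies $E_{T_x}(p)$ with $E(T_{x+p})$, where $H^1(T_x;\mathbb Z)=\mathbb Z^n$. By Lemma 3,
$$E_{T_x}(p)=d(x+p)\tag{5}$$
for all small $p$ outside finitely many hyperplanes.

Suppose $T_x$ is real. By (1), (5) and the continuity of $d$, we have $d(x+p)=d(x-p)$ for all small $p$. Taking $p=\tau x$ with small $\tau>0$ gives
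$$(1+\tau)(d(x)-1)=(1-\tau)(d(x)-1),$$
so $d(x)=1$ and $x=0$. Thus $d$ is even near $0$, and hence everywhere by homogeneity. Therefore $\Delta=\{d\ge0\}=-\Delta$. ∎

## 4. Proof of Theorem C

We follow the strategy of [CS1] and [B1, §5], with $E$ in place of $e_M$. The map $\Phi$ below, the use of convexity and the lattice-point count come from [B1]. An explicit family of tori replaces the equivariant Weinstein chart used there.

### The torus

Fix a vertex $v$, and write $\mathbf 1=(1,\dots,1)$. Choose lattice coordinates and number the facets so that $v=F_1\cap\dots\cap F_n$ and $u_j=e_j$ for $j\le n$. Then $v=-\mathbf 1$. The open set
$$W=\{z\in\mathbb C^n:\ \ell_i(\rho(z)-\mathbf 1)>0\text{ for all }i>n\}$$
embeds symplectically in $M$ by
$$z\mapsto q\Big(z,\ \big(\sqrt{\ell_i(\rho(z)-\mathbf 1)/\pi}\,\big)_{i>n}\Big).$$
In this chart $\mu=\rho-\mathbf 1$.

Choose $\delta>0$ with $\delta\mathbf 1\in\operatorname{int}\Delta$. For $i>n$, the function $\ell_i$ is positive on the segment from $v$ to $\delta\mathbf 1$. So $W$ contains the compact set
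$$C=\{\rho_1=\dots=\rho_n\le1+\delta\}.$$

On $(\mathbb C^*)^n$ put $w=(\min_j|z_j|)\prod_j z_j/|z_j|$. This agrees with the coordinate $w$ on each $U_i$. In the disc $D=\{\pi|w|^2<1+\delta\}$, choose a smooth embedded loop $c$ bounding a closed disc of area $1$ that does not contain $0$. The *Chekanov torus* is
$$\Theta=\{z\in(\mathbb C^*)^n:\ \rho_1=\dots=\rho_n,\ w\in c\}\subset W\subset M.$$
This is the torus of [B1, §5.1]. The curve $re^{2\pi i\vartheta}$ used there corresponds to $c=n^{-1/2}re^{2\pi in\vartheta}$.

### Its germ

For small $(t,s)\in\mathbb R^{n-1}\times\mathbb R$ set $t_n=0$ and
$$\Theta_{t,s}=\{z\in(\mathbb C^*)^n:\ \rho_j-\rho_n=t_j\text{ for all }j,\ \ w\in\sqrt{1+s}\;c\}.$$
This torus is parametrized by $(w/\sqrt{1+s},\theta_1,\dots,\theta_{n-1})\in c\times T^{n-1}$, with $\rho_j=\pi|w|^2+t_j-\min_l t_l$. As $(t,s)\to0$, the parametrization converges in $C^1$ to that of $\Theta$.

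On $\Theta_{t,s}$ we have
$$\lambda_0=w^*\lambda_{\mathbb C}-(\min_l t_l)\,\frac{d\arg w}{2\pi}+\sum_{j<n}t_j\,d\theta_j.$$
This form is closed, so $\Theta_{t,s}$ is Lagrangian. Since $c$ does not wind around $0$, the periods are $t_1,\dots,t_{n-1}$ and $1+s$. Lemma 1 therefore gives $E_\Theta(t,s)=E(\Theta_{t,s})$, in coordinates given by a basis of $H^1(\Theta;\mathbb Z)$.

Define
$$\Phi(y)=(y_1-y_n,\ \dots,\ y_{n-1}-y_n,\ \min_jy_j).$$
This is a positively homogeneous homeomorphism of $\mathbb R^n$, with inverse $y_j=t_j+s-\min_l t_l$. It restricts to a bijection of $\mathbb Z^n$.

Let $y$ be small with a unique minimal coordinate $y_i$, and put $(t,s)=\Phi(y)$. Both $\Theta_{t,s}$ and $T_y$ lie in the slice $\{b_j=y_j-y_i\}$ of $U_i$. In that slice, each is the preimage under $w$ of a loop in $D$ enclosing area $1+s$.

By (P2), a Hamiltonian $f$ supported in $D$ moves one loop to the other. So the Hamiltonian (2) moves one torus to the other. If $y$ and the support of $\kappa$ are small, this Hamiltonian is supported near $C$, hence in $W$. Lemma 3 now gives
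$$E_\Theta(\Phi(y))=d(y)\tag{6}$$
for all small $y$ outside finitely many hyperplanes.

### The torus is not real

Put
$$y^*:=\Phi^{-1}(-\Phi(y))=-y+(\max_jy_j-\min_jy_j)\mathbf 1.$$
Suppose $\Theta$ is real. By (1) and (6), $d(y^*)=d(y)$ on an open dense subset of a neighbourhood of $0$. By continuity and homogeneity, this holds on all of $\mathbb R^n$.

Taking $y=-\mathbf 1$ gives $d(\mathbf 1)=0$. Hence $r\mathbf 1\notin\Delta$ for $r>1$.

For small $\tau>0$, the points $-\mathbf 1+\tau e_j$ lie in $\Delta$. Since $n\ge2$, their images under $*$ are $(1+\tau)\mathbf 1-\tau e_j$, and these lie in $\Delta$ too. By convexity, so does their average $(1+\tau-\tau/n)\mathbf 1$. This is a contradiction.

### The torus is exotic for a suitable vertex

Choose $v$ on a facet with the largest number of lattice points, and label that facet $F_1$. Suppose a symplectomorphism maps some $T_x$ to $\Theta$. By (1), (5), (6) and continuity, there is $A\in GL(n,\mathbb Z)$ with
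$$d(y)=d(x+A\Phi(y))\qquad\text{for all small }y.$$
Setting $y=0$ gives $x=0$. By homogeneity the identity then holds for all $y$. So $\Phi(\Delta)=A^{-1}\Delta$ is a polytope lattice-equivalent to $\Delta$.

This polytope lies in $\{s\ge-1\}$, and its face in $\{s=-1\}$ is $\Phi(F_1\cup\dots\cup F_n)$. The vertices of $\Delta$ are lattice points, because the normals at each vertex form a lattice basis. Some vertex of $F_2$ is not in $F_1$. Hence this proper face contains more lattice points than $F_1$, contradicting the choice of $F_1$. ∎
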